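# The Toeplitz formula for multiuser MIMO HetNets is a mean exit time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Zhang, Andrews and Letaief proved that the success probability in a multiuser MIMO heterogeneous network equals $A\|Q^{-1}\|_1$, where $Q$ is a triangular Toeplitz matrix with hypergeometric entries. We give a short proof of the full theorem that uses no Laplace transform, generating function or differentiation. Up to sign, the entries of $Q$ are the jump rates of an increasing random walk. Both sides of the formula equal $A$ times the mean time this walk takes to leave an interval.

## 1. The theorem

We use the model of [1]. For $j=1,\dots,K$, the base stations of tier $j$ form a homogeneous Poisson process in $\mathbb R^2$ of density $\lambda_j>0$, and the tiers are independent. A tier-$j$ station has power $P_j>0$, bias $B_j>0$ and $M_j$ antennas, and serves $U_j$ users, where $1\le U_j\le M_j$. Put $D_j=M_j-U_j+1$. The path loss exponent is $\alpha>2$, and $\delta=2/\alpha$.

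The user at the origin is served by the station $x$ that maximizes $P_jB_j|x|^{-\alpha}$, where $j$ is the tier of $x$. Each tier-$j$ station carries gains $h\sim\mathrm{Gamma}(D_j,1)$ and $g\sim\mathrm{Gamma}(U_j,1)$, all independent. The user receives from it the power $(P_j/U_j)|x|^{-\alpha}$, multiplied by $h$ if it is the server and by $g$ otherwise. The signal-to-interference ratio (SIR) is the power from the server divided by the total power from all other stations.

Fix a tier $k$ and a threshold $\gamma>0$, and write

$$
p_s(k)=\mathbb P(\mathrm{SIR}\ge\gamma\mid\text{the server is in tier }k),
$$

$$
D=D_k,\qquad a_j=\lambda_j(P_jB_j)^\delta,\qquad A=\sum_j a_j,\qquad \theta_j=\frac{U_kB_k}{U_jB_j}\,\gamma .
$$

The norm $\|\cdot\|_1$ of a matrix is its largest absolute column sum.

**Theorem** ([1, Theorem 1]). *Let $Q$ be the $D\times D$ lower triangular Toeplitz matrix with first column $(q_0,\dots,q_{D-1})^T$, where*

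$$
q_i=\sum_{j=1}^K a_j\,\frac{\Gamma(U_j+i)}{\Gamma(U_j)\,i!}\,\frac{\delta}{\delta-i}\,\theta_j^{\,i}\;{}_2F_1(i-\delta,\,U_j+i;\,i+1-\delta;\,-\theta_j).
$$

*Then $p_s(k)=A\,\|Q^{-1}\|_1$.*

## 2. Earlier proofs, and what is new

A single-tier version of the formula is due to Li, Zhang and Letaief [2]. The method of [1] was later streamlined and generalized in [3] and by Yu, Li, Zhang, Haenggi and Letaief [4]. The argument of [4] is the simplest published one that I know. Like that of [1], it has six stages:

1. Express the success probability through derivatives of the conditional Laplace transform of the interference.
2. Compute that transform with the Poisson generating functional.
3. Differentiate repeatedly to get a recursion for the derivatives.
4. Turn the recursion into a differential equation for a generating series, and solve it.
5. Average over the serving distance, whose density [1] takes from [5].
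6. Convert the reciprocal of a power series into an inverse Toeplitz matrix.

That route can be shortened. Taylor's theorem can replace the recursion and the differential equation, and for one tier Ganti and Haenggi [6, Lemma 1] combine stages 2 and 5. One still has to compute a transform, extract its coefficients and translate them into a matrix.

**What is new** is a direct proof that never passes to a transform. We give each station an integer score, so that success has the same probability as a total score below $D$. Counting stations by score produces the entries of $Q$, and conditioning on one jump of a walk inverts $Q$. The proof does not need the serving-distance density. It also explains the signs of the $q_i$, the inverse and the norm. I have not seen this proof or the exit-time interpretation elsewhere.

The individual devices are known. Mapping a network to a half-line is standard; see, for example, [7]. Summing over candidate servers with the Mecke formula appears in [6]. Integer-valued walks with mixed-Poisson jump rates are studied, without reference to networks, by Orsingher and Toaldo [8].

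## 3. Textbook facts used

**Poisson processes** [9, Chapters 4 and 5]. Images and independent markings of Poisson processes are Poisson. In particular, the numbers of points with distinct marks are independent Poisson variables. For a Poisson process $\eta$ with diffuse $\sigma$-finite intensity $\mu$ and a measurable $\phi\ge0$, the Mecke formula states

$$
\mathbb E\sum_{z\in\eta}\phi(z,\eta\setminus\{z\})=\int\mathbb E\,\phi(z,\eta)\,\mu(dz).
$$

**Poisson variables.** Write $\mathrm{Poi}(y)$ for a Poisson variable of mean $y$, with $\mathrm{Poi}(\infty)=\infty$. A countable sum of independent variables $\mathrm{Poi}(y_n)$ is $\mathrm{Poi}(\sum y_n)$. A variable $h\sim\mathrm{Gamma}(D,1)$ is distributed as the $D$th arrival time of a unit-rate Poisson process, so

$$
\mathbb P(h\ge y)=\mathbb P(\mathrm{Poi}(y)<D),\qquad 0\le y\le\infty. \tag{1}
$$

**Euler's integral.** For $b>-1$, $m>0$ and $\theta\ge0$,

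$$
{}_2F_1(b,m;b+1;-\theta)=1+b\int_0^1\big[(1+\theta w)^{-m}-1\big]\,w^{b-1}\,dw. \tag{2}
$$

Indeed, for $\theta<1$ both sides equal $1+\sum_{n\ge1}\frac{b}{b+n}\binom{-m}{n}\theta^n$, and both are analytic for $\theta>-1$. If $b>0$, the right side is simply $b\int_0^1(1+\theta w)^{-m}w^{b-1}dw$.

## 4. Proof of the theorem

### Step 1. Insert a test station

Send a tier-$j$ station at $x$ to the point $u=\pi|x|^2/(P_jB_j)^\delta$. The tiers become independent Poisson processes on $(0,\infty)$ with constant rates $a_j$. Since $P_jB_j|x|^{-\alpha}=(\pi/u)^{1/\delta}$, the server is the leftmost station.

Add a test station of tier $k$ at position $t$, with an independent gain $h\sim\mathrm{Gamma}(D,1)$. Give an original station of tier $j$, position $u$ and gain $g$ the *load*

$$
y=\begin{cases}\infty,&u<t,\\ \theta_j\,g\,(t/u)^{1/\delta},&u\ge t,\end{cases}
$$

and let $Y_t$ be the total load. Almost surely, the test station is the server and achieves $\mathrm{SIR}\ge\gamma$ exactly when $h\ge Y_t$.

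The original network has exactly one server, so the Mecke formula gives

$$
\mathbb P(\text{server in tier }k,\ \mathrm{SIR}\ge\gamma)=a_k\int_0^\infty\mathbb P(h\ge Y_t)\,dt .
$$

In the same way, $\mathbb P(\text{server in tier }k)=a_k\int_0^\infty e^{-At}dt=a_k/A$. Dividing,

$$
p_s(k)=A\int_0^\infty\mathbb P(h\ge Y_t)\,dt. \tag{3}
$$

### Step 2. Count stations by score

Fix $t$. Given the loads, assign each station an independent *score* $\mathrm{Poi}(y)$, where $y$ is its load. The total score $S_t$ is then conditionally $\mathrm{Poi}(Y_t)$, so (1) gives

$$
\mathbb P(h\ge Y_t)=\mathbb P(S_t<D). \tag{4}
$$

Stations to the left of $t$ score $\infty$. A tier-$j$ station at $u=tw^{-\delta}$, with $0<w<1$, scores $i$ with the negative binomial probability

$$
f_{j,i}(w)=\mathbb E\Big[e^{-\theta_jgw}\frac{(\theta_jgw)^i}{i!}\Big]
=\frac{\Gamma(U_j+i)}{\Gamma(U_j)\,i!}\,\frac{(\theta_jw)^i}{(1+\theta_jw)^{U_j+i}}. \tag{5}
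$$

The scores are independent marks, and $|du|=t\,\delta w^{-\delta-1}dw$. Hence the numbers of stations with scores $i=1,2,\dots,\infty$ are independent Poisson variables with means $c_it$, where

$$
c_\infty=A,\qquad c_i=\sum_ja_j\int_0^1f_{j,i}(w)\,\delta w^{-\delta-1}dw=-q_i\quad(1\le i<\infty). \tag{6}
$$

The last equality is (2) with $b=i-\delta$ and $m=U_j+i$. Since $\sum_{i\ge1}f_{j,i}=1-f_{j,0}$, formula (2) with $b=-\delta$ and $m=U_j$ gives

$$
\sum_{1\le i\le\infty}c_i=\sum_ja_j\Big(1+\int_0^1\big[1-(1+\theta_jw)^{-U_j}\big]\,\delta w^{-\delta-1}dw\Big)=q_0. \tag{7}
$$

### Step 3. Condition on the first jump

Let $X$ be the continuous-time walk that starts at $0$ and jumps upward by $i$ at rate $c_i$, for $1\le i\le\infty$. Its numbers of jumps of each size by time $t$ are independent Poisson variables with means $c_it$. So for each fixed $t$, $X_t$ has the same law as $S_t$.

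Let $G_n=\int_0^\infty\mathbb P(X_t=n)\,dt\ge0$ be the mean time that $X$ spends at $n$. By (3) and (4),

$$
p_s(k)=A\,(G_0+\dots+G_{D-1}). \tag{8}
$$

By (7), the walk stays at $0$ for a mean time $1/q_0$. It then jumps by $i$ with probability $c_i/q_0$ and continues afresh. Therefore

$$
G_0=\frac1{q_0},\qquad G_n=\sum_{i=1}^n\frac{c_i}{q_0}\,G_{n-i}\quad(n\ge1).
$$

Since $c_i=-q_i$, this reads $\sum_{i=0}^nq_iG_{n-i}=\mathbf 1_{n=0}$. In other words, $Q^{-1}$ is the lower triangular Toeplitz matrix with first column $(G_0,\dots,G_{D-1})^T$. Its entries are nonnegative, so its first column has the largest absolute sum. By (8), $p_s(k)=A\|Q^{-1}\|_1$. ∎

## 5. Consequences

Nothing in this section is needed for the proof above.

**The meaning of the formula.** The matrix $-Q^T$ is the generator of $X$ restricted to $\{0,\dots,D-1\}$. It is triangular because the walk only moves upward, and Toeplitz because the jump rates do not depend on the state. The column sums of $Q^{-1}$ are the mean exit times from the $D$ starting states. The norm selects the longest, which is the one from $0$.

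**Other interference gains.** The gamma law of $g$ was used only to evaluate the rates. Suppose instead that in each tier $g\ge0$ has any law with $\mathbb Eg^\delta<\infty$, as allowed in [4]. Define $f_{j,i}$ by the expectation in (5), define $c_i$ by (6), and put $q_i=-c_i$ for $i\ge1$ and $q_0=\sum_{1\le i\le\infty}c_i$. The total rate is finite because

$$
\int_0^\infty(1-e^{-\theta gw})\,\delta w^{-\delta-1}dw=\Gamma(1-\delta)(\theta g)^\delta .
$$

The same proof then gives $p_s(k)=A\|Q^{-1}\|_1$.

**Large thresholds.** Theorem 2 of [1] states that $p_s(k)\sim\bar p$ as $\gamma\to\infty$, where

$$
\bar p=\frac A\kappa\,\frac{\sin\pi\delta}{\pi\delta}\,\frac{\Gamma(D+\delta)}{\Gamma(D)},\qquad
\kappa=\sum_ja_j\theta_j^\delta\,\frac{\Gamma(U_j+\delta)}{\Gamma(U_j)} .
$$

Since $\bar p$ is a constant times $\gamma^{-\delta}$, that theorem follows from the bounds below. The upper bound was observed numerically in [1], and is a union bound of the kind used in [10].

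**Corollary.** *For every $\gamma>0$,*

$$
\frac{\bar p}{1+\bar p}\le p_s(k)\le\bar p .
$$

*Proof.* The idea is to score the stations left of $t$ by the same rule (5) as the others. For $i\ge0$ put

$$
e_i=\sum_ja_j\int_1^\infty f_{j,i}(w)\,\delta w^{-\delta-1}dw,\qquad \tilde q_i=q_i-e_i .
$$

Then $e_i\ge0$ and $\sum_ie_i=A$. By (6), (7) and the substitution $y=\theta_jgw$ inside the expectation in (5),

$$
\begin{aligned}
\tilde q_i&=\sum_ja_j\int_0^\infty\big(\mathbf 1_{i=0}-f_{j,i}(w)\big)\,\delta w^{-\delta-1}dw\\
&=\kappa\int_0^\infty\Big(\mathbf 1_{i=0}-\frac{e^{-y}y^i}{i!}\Big)\,\delta y^{-\delta-1}dy
=\kappa\,\Gamma(1-\delta)\,(-1)^i\binom\delta i .
\end{aligned}
$$

So the $D\times D$ lower triangular Toeplitz matrix with entries $\tilde q_i$ is $\tilde Q=\kappa\Gamma(1-\delta)(I-Z)^\delta$, where $Z$ is the nilpotent lower shift. (The corresponding walk is the space-fractional Poisson process of [11].) The matrix $(I-Z)^{-\delta}$ has the nonnegative entries $\binom{n+\delta-1}{n}$, and

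$$
\sum_{n=0}^{D-1}\binom{n+\delta-1}{n}=\frac{\Gamma(D+\delta)}{\Gamma(D)\,\Gamma(1+\delta)} .
$$

Since $\Gamma(1-\delta)\Gamma(1+\delta)=\pi\delta/\sin\pi\delta$, we get $A\|\tilde Q^{-1}\|_1=\bar p$. Finally,

$$
\tilde Q^{-1}=Q^{-1}+\tilde Q^{-1}(Q-\tilde Q)\,Q^{-1}.
$$

The matrices $Q^{-1}$, $\tilde Q^{-1}$ and $Q-\tilde Q$ are entrywise nonnegative, and $\|Q-\tilde Q\|_1\le A$. Taking norms and multiplying by $A$ gives $p_s(k)\le\bar p\le p_s(k)+\bar p\,p_s(k)$. ∎
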